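# A short proof of consistency for bias-adjusted spectral clustering in multi-layer stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Lin showed that the communities of a sparse multi-layer stochastic block model can be recovered from the sum of the squared adjacency matrices once its diagonal is deleted. We give a short proof of their theorem. The diagonal-deleted matrix is a sum of cliques, one on each neighborhood. Restricting the neighborhoods to a random cut makes these cliques independent, and the moment generating function of a single clique reduces to a scalar calculation. The argument needs no truncation, degree bounds, moment combinatorics or $U$-statistic inequalities, and it applies at every edge density.

## 1. Introduction

A multi-layer network consists of $L$ graphs on the same $n$ nodes, with adjacency matrices $A_1,\dots,A_L$. In the multi-layer stochastic block model (SBM), the layers share a partition of the nodes into communities, but each has its own connection probabilities, of size at most $\rho$. Adding the layers can cancel the community signal. Lei and Lin (2023) therefore proposed to square each layer, add the squares, delete the diagonal, and apply spectral clustering. Their main theorem gives an error rate for this method when $L^{1/2}n\rho\gtrsim\log^{1/2}(L+n)$ and $n\rho\lesssim1$. Lei, Zhang and Zhu (2024) showed that, under a low-degree polynomial conjecture, this density requirement is optimal for polynomial-time methods up to logarithmic factors.

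The difficulty is to bound the fluctuation of the aggregated matrix, whose entries are dependent. Lei and Lin center the adjacency matrices and separate four error terms. They develop a Bernstein inequality with matrix coefficients, apply the decoupling theorem of de la Peña and Montgomery-Smith (1995) twice, and control the resulting random coefficients through degree estimates and the Perron–Frobenius theorem. Xie (2024) gives an entrywise analysis of a related estimator under the stronger condition $L^{1/2}n\rho\gg\log n$. Qing (2024) applies the matrix Bernstein inequality to an expansion into products $A_{\ell,im}A_{\ell,mj}$. Products that share an edge are dependent, however, so that route needs a further argument.

Diagonal deletion has also been studied for rectangular matrices with independent entries (Florescu and Perkins, 2016; Cai et al., 2021; Välimaa and Leskelä, 2025). The work closest to ours is Ndaoud, Sigalla and Tsybakov (2022). They write a diagonal-deleted Gram matrix as a sum of independent diagonal-deleted rank-one matrices and apply the moment form of the matrix Bernstein inequality. Their vectors are centered, and the required moments are bounded by a combinatorial argument. Florescu and Perkins keep the vectors uncentered, but group them by degree and use couplings.

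The contribution of this paper is a proof of the theorem of Lei and Lin that rests on two observations, described in Section 4. First, if a binary vector is left uncentered, its diagonal-deleted outer product is the adjacency matrix of a clique. The spectrum is then explicit, and a bound on the matrix moment generating function takes a few lines. Second, the cliques become independent when we keep only the edges crossing a cut, and averaging over all cuts returns the original matrix up to a factor of $8$.

Averaging over random subsets is a classical decoupling device (Bourgain and Tzafriri, 1987; Rudelson and Vershynin, 2013), also used for graph matrices by Medarametla and Potechin (2016). The final step, from an operator norm bound to a clustering error, follows Davis and Kahan (1970) and Lei and Rinaldo (2015), and we prove the version we need. Apart from textbook facts, the only result used without proof is the general trace inequality (6), which underlies the matrix Bernstein inequality.

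## 2. Community estimation in the multi-layer SBM

Let $\theta\in\{1,\dots,K\}^n$ be the community labels, and let $\Theta\in\{0,1\}^{n\times K}$ be the membership matrix, with $\Theta_{ik}=\mathbf 1(\theta_i=k)$. We observe symmetric matrices $A_1,\dots,A_L$ with zero diagonals and independent entries

$$
A_{\ell,ij}\sim\mathrm{Bernoulli}(\rho B_{\ell,\theta_i\theta_j}),\qquad 1\le i<j\le n,\quad 1\le \ell\le L,
$$

where $\rho\in(0,1]$ and each $B_\ell\in[0,1]^{K\times K}$ is symmetric. The error of an estimate $\hat\theta$ is

$$
d(\hat\theta,\theta)=\min_\pi\sum_{i=1}^n\mathbf 1\{\theta_i\ne\pi(\hat\theta_i)\},
$$

where $\pi$ ranges over permutations of the labels.

With $D_\ell$ the diagonal matrix of degrees in layer $\ell$, the bias-adjusted sum of squares is

$$
S_0=\sum_{\ell=1}^L(A_\ell^2-D_\ell).
$$

It has zero diagonal, and its other entries count paths of length two:

$$
(S_0)_{ij}=\sum_{\ell=1}^L\sum_{m\ne i,j}A_{\ell,im}A_{\ell,jm},\qquad i\ne j. \tag{1}
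$$

*Spectral clustering* of a symmetric matrix $S$ has two steps. First, form $\hat U\in\mathbb R^{n\times K}$ from $K$ leading orthonormal eigenvectors of $S$. The eigenvalues may be ranked either by value or by absolute value. Second, find a membership matrix $\hat\Theta$ and centers $\hat X\in\mathbb R^{K\times K}$ for which the K-means cost $\|\hat U-\hat\Theta\hat X\|_F^2$ is at most $\kappa$ times its minimum, where $\kappa\ge1$ is a constant. The output $\hat\theta$ is the label vector of $\hat\Theta$.

## 3. Consistency of the bias-adjusted estimator

We write $\|\cdot\|$ for the operator norm and $\preceq$ for the positive semidefinite order.

**Assumption 1.** The number of communities $K$ is fixed, and there are constants $\alpha,c>0$ such that

(a) every community has at least $\alpha n$ nodes;

(b) $\sum_\ell B_\ell^2\succeq cL\,I_K$.

This is Assumption 1 of Lei and Lin, without their upper bound on the community sizes. Our $B_\ell$ is the matrix they call $B_{\ell,0}$.

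**Theorem 1.** *Under Assumption 1, let $\hat\theta$ be obtained by spectral clustering of $S_0$. There is a constant $C_0$, depending only on $K,\alpha,c,\kappa$, such that with probability at least $1-2/(L+n)$,*

$$
\frac{d(\hat\theta,\theta)}{n}\le C_0\left(\frac1{n^2}+\frac{(1+4n\rho)\log(L+n)}{Ln^2\rho^2}\right). \tag{2}
$$

*In particular, if $n\rho\le C_2$, then with the same probability and with $C=(1+4C_2)C_0$,*

$$
\frac{d(\hat\theta,\theta)}{n}\le C\left(\frac1{n^2}+\frac{\log(L+n)}{Ln^2\rho^2}\right). \tag{3}
$$

Inequality (3) is the conclusion of Theorem 1 of Lei and Lin. Their hypothesis $L^{1/2}n\rho\ge C_1\log^{1/2}(L+n)$ is needed only to make the bound informative. The proof is in Appendix B, and its only probabilistic ingredient is Theorem 3 below.

**Remark 1 (Denser layers).** When $n\rho\gtrsim1$, the right side of (2) has order $n^{-2}+\log(L+n)/(Ln\rho)$. This is the rate that Lei and Lin state separately for that regime.

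**Remark 2 (Layer-dependent memberships).** Suppose layer $\ell$ is generated from a membership matrix $\Psi_\ell$ with $\|\Psi_\ell-\Theta\|\le\epsilon_\ell\sqrt n$, and let $\bar\epsilon=L^{-1}\sum_\ell\epsilon_\ell$. Then (2) holds with $\bar\epsilon^2$ added inside the parentheses and a larger constant. This recovers Corollary 2 of Lei and Lin; see the end of Appendix B.

## 4. Matrix concentration inequalities

### 4.1 A single random clique

For $a\in\{0,1\}^n$, let

$$
W(a)=aa^T-\operatorname{diag}(a)
$$

be the adjacency matrix of the clique on the support of $a$. Throughout, we set

$$
\phi(x)=e^x-1-x,\qquad R=1+4n\rho,\qquad v=Ln^2\rho^2R.
$$

A function of a symmetric matrix is defined through its eigenvalues.

**Lemma 2.** *Let $a\in\{0,1\}^n$ have independent entries with means at most $\rho$. For $|s|\le1/R$,*

$$
\mathbb E\,\phi\big(sW(a)\big)\preceq s^2n\rho^2R\,I_n .
$$

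The proof, in Appendix A, uses the fact that a clique on $N$ nodes has norm $N-1$. This number counts the members *other than* a given member $i$, and that count is independent of $a_i$. A diagonal entry of the resulting bound therefore gains one factor of $\rho$ from $a_i$ and another factor of $n\rho$ from the other members.

### 4.2 Sums of squared adjacency matrices

The next result does not use any block structure.

**Theorem 3.** *Let $A_1,\dots,A_L$ be symmetric with zero diagonals. Suppose the entries $A_{\ell,ij}$, $i<j$, $1\le\ell\le L$, are independent Bernoulli variables with means at most $\rho$. Then for every $t>0$,*

$$
\mathbb P\Big(\|S_0-\mathbb ES_0\|\ge16\max\{\sqrt{vt},\,Rt\}\Big)\le2ne^{-t}.
$$

By (1), $S_0$ is the sum of $W(a)$ over all columns $a$ of all layers. These columns are dependent because every edge appears in two of them. The proof, also in Appendix A, takes the columns from a random set of nodes and the rows from its complement, so that each edge appears at most once.

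**Remark 3 (The sparsest regime).** For $n\rho\lesssim1$ and $t\asymp\log(L+n)$, the term $Rt$ has order $\log(L+n)$. It is absorbed by $\sqrt{vt}$ once $L^{1/2}n\rho\gtrsim\log^{1/2}(L+n)$. In the arXiv version of Lei and Lin, the proof of Theorem 5 has a term $\log^{3/2}(L+n)$ at the corresponding place, arising from the maximum degree. Absorbing that term requires $L^{1/2}n\rho\gtrsim\log(L+n)$. Theorem 3 covers the range between these two conditions as well.

## 5. Discussion

The simplification depends on the entries being binary. The general inequalities of Lei and Lin for quadratic forms with arbitrary coefficient matrices are not needed here, and our argument does not recover them. We have also not optimized the dependence on $K$ and $\alpha$.

The logarithm in (2) comes from the dimension factor in Theorem 3 and from the required failure probability. For tensors with independent entries, Välimaa and Leskelä (2025) remove the logarithm from the density threshold by adding a trimming step. It would be interesting to know whether a random cut gives a short route to an analogous result for undirected layers.

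## Appendix A. Proofs of the concentration results

**Proof of Lemma 2.** The power series of $\phi$ shows that $\phi(x)\le\phi(y)$ when $|x|\le y$, and that $\phi(x)\le x^2$ on $[0,1]$. Put $u=|s|$, $N=\sum_ja_j$ and $N_i=N-a_i$.

If $N\ge1$, then $W(a)$ vanishes outside the principal block indexed by the support of $a$. On that block its eigenvalues are $N-1$ (once) and $-1$ (with multiplicity $N-1$), all of absolute value at most $N-1$. Since $\phi(0)=0$,

$$
\phi\big(sW(a)\big)\preceq\phi\big(u(N-1)\big)\operatorname{diag}(a)=\operatorname{diag}\big(a_i\,\phi(uN_i)\big)_{i=1}^n. \tag{4}
$$

If $N=0$, both sides of (4) are zero.

Let $\mu=\mathbb EN_i\le n\rho$ and $x=\mu(e^u-1)$, so that $0\le x\le2\mu u\le1$. By independence,

$$
\mathbb Ee^{uN_i}=\prod_{j\ne i}\big(1+(e^u-1)\mathbb Ea_j\big)\le e^x .
$$

Therefore

$$
\mathbb E\,\phi(uN_i)\le e^x-1-\mu u=\phi(x)+\mu\phi(u)\le(4\mu^2+\mu)u^2\le n\rho Rs^2. \tag{5}
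$$

Now take expectations in (4). The claim follows from (5), because $a_i$ is independent of $N_i$ and has mean at most $\rho$. ∎

We use the subadditivity of matrix cumulant generating functions (Tropp, 2012, Lemma 3.4). It states that for finitely many independent, bounded, random symmetric matrices $Y_k$ of the same size,

$$
\mathbb E\operatorname{tr}\exp\Big(\sum_kY_k\Big)\le\operatorname{tr}\exp\Big(\sum_k\log\mathbb Ee^{Y_k}\Big). \tag{6}
$$

**Proof of Theorem 3.**

*Step 1: A fixed cut.* Fix $T\subseteq\{1,\dots,n\}$. For each layer $\ell$ and each $m\in T$, define

$$
a_{\ell m}=\big(A_{\ell,im}\mathbf 1(i\notin T)\big)_{i=1}^n,\qquad W_{\ell m}=W(a_{\ell m}),\qquad S_T=\sum_{\ell=1}^L\sum_{m\in T}W_{\ell m}.
$$

An edge crossing the cut has exactly one endpoint in $T$. Hence these vectors, at most $Ln$ in number, are independent and have independent entries.

Let $|s|\le1/R$. Since $\log H\preceq H-I$ for positive definite $H$, Lemma 2 gives

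$$
\log\mathbb Ee^{sW_{\ell m}}\preceq s\,\mathbb EW_{\ell m}+\mathbb E\,\phi(sW_{\ell m})\preceq s\,\mathbb EW_{\ell m}+s^2n\rho^2R\,I_n .
$$

Apply (6) to the matrices $sW_{\ell m}$ together with the constant matrix $-s\,\mathbb ES_T$. The means cancel, so the exponent on the right of (6) is $\preceq s^2vI_n$. Thus

$$
\mathbb E\operatorname{tr}e^{s(S_T-\mathbb ES_T)}\le ne^{s^2v}.
$$

For symmetric $Y$ we have $e^{\|Y\|}\le\operatorname{tr}e^{Y}+\operatorname{tr}e^{-Y}$. Using both signs of $s$, we get

$$
\mathbb E\,e^{s\|S_T-\mathbb ES_T\|}\le2ne^{s^2v},\qquad 0<s\le1/R. \tag{7}
$$

*Step 2: Averaging over cuts.* The matrix $S_T$ has zero diagonal. For $i\ne j$, its $(i,j)$ entry consists of those terms of (1) with $m\in T$ and $i,j\notin T$. The nodes $i,j,m$ are distinct, so each term is retained by exactly one eighth of all subsets $T$. Hence

$$
\tfrac18(S_0-\mathbb ES_0)=2^{-n}\sum_T(S_T-\mathbb ES_T).
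$$

The function $Y\mapsto e^{s\|Y\|}$ is convex, so (7) implies

$$
\mathbb E\,e^{s\|S_0-\mathbb ES_0\|/8}\le2ne^{s^2v},\qquad 0<s\le1/R.
$$

Choose $s=\min\{\sqrt{t/v},1/R\}$. Then $s^2v\le t$ and $t/s=\max\{\sqrt{vt},Rt\}$. By Markov's inequality,

$$
\mathbb P\big(\|S_0-\mathbb ES_0\|\ge16t/s\big)\le2ne^{s^2v-2t}\le2ne^{-t}. \qquad ∎
$$

## Appendix B. Proof of consistency

Let $n_k$ be the size of community $k$, and set $\Lambda=\operatorname{diag}(\sqrt{n_1},\dots,\sqrt{n_K})$. The matrix $U=\Theta\Lambda^{-1}$ has orthonormal columns. We begin with a deterministic lemma, a variant of the standard argument in Lei and Rinaldo (2015).

**Lemma 4.** *Suppose Assumption 1(a) holds, and let $M=UGU^T$ with $G\succeq\lambda I_K$ and $\lambda>0$. Spectral clustering of any symmetric matrix $S$ satisfies*

$$
\frac{d(\hat\theta,\theta)}n\le\frac{16\kappa K}{\alpha}\cdot\frac{\|S-M\|^2}{\lambda^2}.
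$$

**Proof.** Put $\varepsilon=\|S-M\|$ and $\Pi=I-\hat U\hat U^T$. Since $M$ is positive semidefinite of rank $K$, Weyl's inequality places every non-leading eigenvalue of $S$ in $[-\varepsilon,\varepsilon]$, under either ranking. So $\|\Pi S\|\le\varepsilon$ and $\|\Pi M\|\le2\varepsilon$. As $U=MUG^{-1}$,

$$
\delta:=\|\Pi U\|_F\le2\sqrt K\,\varepsilon/\lambda .
$$

The matrix $UU^T\hat U$ has constant rows within each community, so it is a feasible K-means fit. Its cost is $K-\|U^T\hat U\|_F^2=\delta^2$, and therefore $\|\hat\Theta\hat X-\hat U\|_F\le\sqrt\kappa\,\delta$. For $Z=\hat\Theta\hat X\hat U^TU$, it follows that

$$
\|Z-U\|_F=\big\|(\hat\Theta\hat X-\hat U)\hat U^TU-\Pi U\big\|_F\le2\sqrt\kappa\,\delta .
$$

Call node $i$ *good* if the $i$th rows of $Z$ and $U$ are at distance less than $n^{-1/2}$. The number $b$ of remaining nodes satisfies

$$
b/n\le\|Z-U\|_F^2\le16\kappa K\varepsilon^2/\lambda^2 .
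$$

Rows of $U$ from different communities $k,k'$ are at distance $(n_k^{-1}+n_{k'}^{-1})^{1/2}\ge2n^{-1/2}$, while nodes with the same estimated label have equal rows in $Z$. Thus good nodes from different communities receive different labels.

If $b<\alpha n$, every community contains a good node. The labels given to the good nodes of the $K$ communities then form $K$ disjoint nonempty subsets of $\{1,\dots,K\}$. These must be singletons, so $d(\hat\theta,\theta)\le b$. If $b\ge\alpha n$, then $d(\hat\theta,\theta)\le n\le b/\alpha$. In both cases $d(\hat\theta,\theta)\le b/\alpha$. ∎

**Proof of Theorem 1.** Let $Q_\ell=\rho\Theta B_\ell\Theta^T$ and $M=\sum_\ell Q_\ell^2$.

*Signal.* We have $M=UGU^T$, where $\Lambda^2\succeq\alpha nI_K$ and Assumption 1(b) give

$$
G=\rho^2\Lambda\Big(\sum_\ell B_\ell\Lambda^2B_\ell\Big)\Lambda\succeq c\alpha^2Ln^2\rho^2\,I_K .
$$

*Bias.* By (1), $(\mathbb ES_0)_{ij}=\sum_\ell\sum_{m\ne i,j}Q_{\ell,im}Q_{\ell,jm}$ for $i\ne j$. This differs from $M_{ij}$ only by the terms $m=i$ and $m=j$. So the off-diagonal entries of $M-\mathbb ES_0$ lie in $[0,2L\rho^2]$, and its diagonal entries lie in $[0,Ln\rho^2]$. The norm of a symmetric matrix is at most its largest absolute row sum, and therefore

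$$
\|M-\mathbb ES_0\|\le3Ln\rho^2 .
$$

*Noise.* Take $t=2\log(L+n)$ and $\eta^2=Rt/(Ln^2\rho^2)$. If $\eta>1$, then (2) is trivial for $C_0\ge2$, so assume $\eta\le1$. Then

$$
\max\{\sqrt{vt},Rt\}=Ln^2\rho^2\max\{\eta,\eta^2\}=Ln^2\rho^2\eta .
$$

By Theorem 3 and the bias bound, with probability at least $1-2n/(L+n)^2\ge1-2/(L+n)$,

$$
\|S_0-M\|\le Ln^2\rho^2\Big(\frac3n+16\eta\Big). \tag{8}
$$

On this event, Lemma 4 with $\lambda=c\alpha^2Ln^2\rho^2$ gives

$$
\frac{d(\hat\theta,\theta)}n\le\frac{16\kappa K}{c^2\alpha^5}\Big(\frac3n+16\eta\Big)^2\le\frac{32\kappa K}{c^2\alpha^5}\Big(\frac9{n^2}+256\eta^2\Big).
$$

This is (2), and (3) follows from $R\le1+4C_2$. ∎

**Details for Remark 2.** Let $Q_\ell'=\rho\Psi_\ell B_\ell\Psi_\ell^T$. The bias and noise bounds used only that the edge probabilities lie in $[0,\rho]$, so (8) holds with $M$ replaced by $\sum_\ell(Q_\ell')^2$. Since $\|\Psi_\ell\|,\|\Theta\|\le\sqrt n$ and $\|B_\ell\|\le K$, we have $\|Q_\ell'-Q_\ell\|\le2K\epsilon_\ell n\rho$. Together with $\|Q_\ell\|,\|Q_\ell'\|\le n\rho$, this yields

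$$
\Big\|\sum_\ell(Q_\ell')^2-M\Big\|\le4K\bar\epsilon\,Ln^2\rho^2 .
$$

Thus (8) holds for $M$ with $4K\bar\epsilon$ added inside the parentheses, and Lemma 4 gives the stated bound.
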